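\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\olp}{{\overline{p}}}
\newcommand{\olq}{{\overline{q}}}
\newcommand{\hN}{\widehat{N}}

\begin{document}

\title[Hodge Theory for Self-Dual Sheaves]{Hodge Theory for Self-Dual Sheaves and Intersection Space Complexes}
\author{Claude}
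\date{Autonomous unpublished manuscript}

\begin{abstract}
A singular space carries many cohomology theories with Poincar\'e duality. We determine which of them are $L^2$ theories. On a compact oriented normal pseudomanifold of any depth, a constructible extension of the constant sheaf $\Q$ from the regular part is the $L^2$ de Rham complex of a complete metric of finite volume if and only if it is Verdier self-dual and its local cohomology along the singular set vanishes in degrees at most one. A weighted version gives a Hodge theorem for intersection space cohomology in all non-extreme perversities, with no restriction on the depth or the link bundles. Both results follow from a topological theorem: each of these complexes is the direct image of an intersection complex on another compactification of the regular part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

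The model for Hodge theory on singular spaces is Cheeger's theorem \cite{Ch}, which represents the middle perversity intersection cohomology \cite{GM1,GM2} of a Witt space by $L^2$ harmonic forms. Other perversities are obtained by changing the metric or introducing weights, as in the work of Nagase \cite{Na}, Bei \cite{Bei} and Hunsicker and Rochon \cite{HR}; see also \cite{HHM}. On non-Witt spaces, the self-dual sheaves of Banagl \cite{Ba-mem} correspond to ideal boundary conditions for incomplete conical metrics \cite{ABLMP,ALMP2}. All of these theories keep the low degree cohomology of a link and discard the rest.

Banagl's intersection spaces \cite{Ba-HI} do the opposite. Their cohomology $HI$ keeps the high degree cohomology of the link, and it is related to smoothings much as $IH$ is related to small resolutions \cite{Ba-HI,BBM}. Agust\'in and Fern\'andez de Bobadilla \cite{AF} extended the theory to arbitrary depth by means of \emph{intersection space complexes}; see also \cite{AEF}. De Rham models exist for certain flat link bundles in depth one and two \cite{Ba-dR,Es}. The only Hodge theorem for $HI$ known to us is that of Banagl and Hunsicker \cite{BH}, for two strata and a product link bundle. It uses extended harmonic forms, on which, as they point out, integration does not define the intersection pairing.

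In the present paper we start from an arbitrary cohomology theory and ask whether it has a Hodge theorem. Let $X$ be a compact, oriented, normal, semialgebraic pseudomanifold of dimension $n$, for instance a normal complex projective variety. Write $j:M\hookrightarrow X$ for its regular part and $i:\Sigma\hookrightarrow X$ for its singular set. An \emph{extension} is a constructible complex $F$ of sheaves of $\Q$-vector spaces on $X$ with $F|_M=\Q_M$. Its shifted Verdier dual $F^\vee$ is again an extension. We call $F$ \emph{self-dual} if there is a symmetric isomorphism $\varphi:F\to F^\vee$ which is the identity over $M$.

A Riemannian metric $g$ and a positive weight function $w$ on $M$ define a complex $\cL_{g,w}$ of sheaves of weighted $L^2$ forms on $X$, and a space $\cH^*(M,g,w)$ of weighted $L^2$ harmonic forms. We say that $(g,w)$ \emph{represents} $F$ if $\cL_{g,w}$ consists of soft sheaves and is isomorphic to $F\otimes\R$ in the derived category, compatibly with the de Rham isomorphism over $M$. We omit $w$ when $w=1$. Our Hodge theorem is the following.

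\begin{thm}\label{hodge}
For an extension $F$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is self-dual, and $i^!F$ has no cohomology in degrees $\leq 1$.
\item[(b)] $F$ is represented by a complete Riemannian metric $g$ of finite volume on $M$.
\end{enumerate}
In this case $d+\delta$ is Fredholm and
\[ H^*(X;F)\otimes\R\cong\cH^*(M,g). \]
Given a self-duality $\varphi$, the metric and the isomorphism can be chosen so that the pairing defined by $\varphi$ becomes $\int_M\alpha\wedge\beta$. For $4\mid n$, the signature of $(F,\varphi)$ is then the index of the signature operator of $g$.
\end{thm}

The condition on $i^!F$ says that $F\to Rj_*\Q$ is bijective on stalk cohomology in degrees $\leq 0$ and injective in degree $1$. Intersection space complexes violate it, because their stalks on $\Sigma$ vanish in degree $0$. For them we use a weight, and then no duality hypothesis is needed. Call an extension $F$ \emph{reduced} if, at every point of $\Sigma$, the stalks of $F$ and of $F^\vee$ vanish in degrees $\leq 1$.

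\begin{thm}\label{hodgehi}
Let $F$ be a reduced extension on $X$. Then there are a complete metric $g$ and a weight $w$ on $M$ such that $(g,w)$ represents $F$ and $(g,w^{-1})$ represents $F^\vee$. In particular,
\[ H^*(X;F)\otimes\R\cong\cH^*(M,g,w),\qquad H^*(X;F^\vee)\otimes\R\cong\cH^*(M,g,w^{-1}). \]
The Verdier pairing becomes $\int_M\alpha\wedge\beta$, and $\alpha\mapsto w*\alpha$ is an isomorphism between the two spaces of harmonic forms.

This applies to every intersection space complex of perversity $\olp$, in any depth and for any link bundles, if $1\leq\olp(e)\leq e-3$ for the codimension $e$ of each singular stratum. In depth one it applies for all $0\leq\olp(e)\leq e-2$ if the links have first Betti number zero.
\end{thm}

Thus every middle perversity intersection space complex on a normal projective variety, stratified with the smooth locus as top stratum, has a Hodge theorem. Some restriction in low degrees is necessary. In Section \ref{ssec.counter} we give an intersection space complex, with a stratum of codimension two, which no pair $(g,w)$ represents.

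The strategy of the proofs comes from \cite{BH}. There, $HI^*(X)$ is expressed through intersection cohomology groups of a second compactification of $M$, the conifold transition, which exchanges the link with the singular stratum. This exchange needs a product bundle. We build instead a compactification adapted to $F$. A \emph{modification} of $X$ is a normal compactification $X'$ of $M$ together with a map $\pi:X'\to X$ extending the identity of $M$.

\begin{thm}\label{real}
Let $F$ be an extension on $X$.
\begin{enumerate}
\item[(i)] If $F$ satisfies Theorem \ref{hodge}(a), with self-duality $\varphi$, then there are a modification $\pi:X'\to X$ with $X'$ a Witt space and an isomorphism
\[ R\pi_*IC_{X'}\cong F \]
carrying the Goresky--MacPherson duality to $\varphi$.
\item[(ii)] If $F$ is reduced, then there is a modification $\pi:X'\to X$, possibly with strata of codimension one, such that $R\pi_*P\cong F$ for an intersection complex $P$ on $X'$ whose perversity on each stratum is either lower or upper middle.
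\end{enumerate}
\end{thm}

The closest earlier results to (i) concern Witt classes. Siegel \cite{Si} realised the Witt group of $\Q$ by Witt spaces. Woolf \cite{Wo} identified the Witt groups of constructible complexes with periodic Witt bordism, so a self-dual complex is Witt equivalent to a direct image from some Witt space, possibly of higher dimension. Witt equivalence does not preserve cohomology. Theorem \ref{real} realises the complex itself, and does so without changing $M$.

The main step is Proposition \ref{fill}, which fills a singular link with prescribed cohomology. We split the link along a hypersurface, fill the hypersurface by induction, and cone off the two closed spaces that result. The splitting is a variant of the basic sets of \cite{GM1}; compare also \cite{RT}. The configuration of three pieces along one hypersurface is familiar from Wall's non-additivity theorem \cite{Wa}, and the use of cones to construct Witt bordisms goes back to \cite{Si}. Once $X'$ is constructed, the required analysis is that of \cite{HR}.

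\begin{cor}\label{appl}
In each of the following cases, the stated groups, with real coefficients, are spaces of unweighted $L^2$ harmonic forms of a complete metric of finite volume on $M$.
\begin{enumerate}
\item The cohomology of the self-dual sheaf defined by a rational Lagrangian structure on a non-Witt space $X$.
\item The cohomology of any self-dual extension $F$ on a normal projective variety $X$ such that $F[n/2]$ is perverse. This includes the cohomology of any projective smoothing of $X$.
\item The middle perversity groups $HI^k(X)$, $2\leq k\leq n-2$, of a Witt space $X$ with isolated singularities.
\end{enumerate}
\end{cor}

\begin{remark}
The modification and the metric depend on choices, and they are much less explicit than the fibred scattering metrics of \cite{BH}. Also, for product bundles, \cite{BH} covers some extreme perversities to which Theorem \ref{hodgehi} does not apply. We do not treat complexes that are defined only over $\R$.
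\end{remark}

\textbf{General Notation.}
In the topological arguments all spaces, subsets and maps are semialgebraic. We freely use semialgebraic triangulation \cite{BCR} and the uniqueness of the resulting PL structure \cite{SY}. A complex is constructible if it is bounded and its cohomology sheaves are local systems of finite rank on the pieces of a finite partition. For standard sheaf theory we refer to \cite{KS}. We write $H(A)$ and $H(A,B)$ for hypercohomology with coefficients in the complex under discussion, and $\hN$ for the closed cone on $N$.

\section{Modifications and Riemannian Metrics}\label{sec.metrics}

\begin{defn}
An \emph{$n$-space} is a compact space $Y$ with a chosen dense open subset $Y^\circ$ which is an oriented $n$-manifold. We require $Y$ to be \emph{normal}: each point has arbitrarily small neighborhoods which meet $Y^\circ$ in a connected set.
\end{defn}

Here manifolds are locally semialgebraically homeomorphic to $\R^n$. The complement $Y-Y^\circ$ may have codimension one, and it may contain manifold points. By normality, $Y$ is connected if and only if $Y^\circ$ is.

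Throughout, $X\subset\R^N$ is an $n$-space for which $M=X^\circ$ is a Nash (smooth semialgebraic) submanifold and $\Sigma=X-M$ has dimension at most $n-2$. Compact Thom--Mather spaces have semialgebraic models by \cite{No}; we do not use this in the proofs. A modification of $X$ is an $n$-space $X'$ with $(X')^\circ=M$, together with a map $\pi:X'\to X$ extending the identity.

For a complex $F$ on an open subset of an $n$-space, put $F^\vee=R\mathcal{H}om(F,\omega[-n])$, where $\omega$ is the dualizing complex. A morphism $F\to F^\vee$ is \emph{symmetric} if the associated pairing $F\otimes F\to\omega[-n]$ is graded commutative. Along a stratum $T$ of codimension $e$ of a stratification adapted to $F$,
\begin{equation}\label{costalk}
H^k(F^\vee)_y\cong H^{e-k}(i_T^!F)_y^*,\qquad y\in T.
\end{equation}

Let $Y$ be a compactification of $M$, let $g$ be a complete metric on $M$, and let $w>0$ be smooth. For $U\subset Y$ open, $\cL^k_{g,w}(U)$ consists of the $k$-forms $\alpha$ on $U\cap M$ such that $\alpha$ and its distributional differential $d\alpha$ are square integrable for $w\,\mathrm{dvol}_g$ over $C\cap M$, for every compact $C\subset U$. The global sections compute weighted $L^2$ cohomology. Let $\delta_w$ be the formal adjoint of $d$, and let $\cH^*(M,g,w)$ be the $L^2$ kernel of $d+\delta_w$. By completeness its elements are closed and coclosed. If the $L^2$ cohomology is finite dimensional, then it is isomorphic to $\cH^*(M,g,w)$ and $d+\delta_w$ is Fredholm \cite{BL}.

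Suppose that the sheaves $\cL^k_{g,w}$ are soft. Then so are the terms of $\cL_{g,w}\otimes_\R\cL_{g,1/w}$. By Gaffney's Stokes theorem \cite{Ga}, the integral $\int_M\alpha\wedge\beta$ defines a chain map from the global sections of this tensor product to $\R[-n]$. By Verdier duality this is a morphism
\begin{equation}\label{intpair}
\cL_{g,w}\longrightarrow(\cL_{g,1/w})^\vee .
\end{equation}
It is the identity over $M$, and it is symmetric if $w=1$.

Now let $Y$ be a compact Thom--Mather space with dense stratum $M$. We use \emph{iterated fibred cusp metrics} \cite{DLR,HR}. They are constructed on the resolution of $Y$ by a manifold with fibred corners \cite{ALMP1,DLR}, which has a boundary defining function $x_T$ for each singular stratum $T$. They are complete, and have the following inductive description. A point of $T$ has a neighborhood which is the product of a ball $B$ with the open cone on a link $L$, and on which $g$ is quasi-isometric to
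\begin{equation}\label{cusp}
g_B+\frac{dx^2}{x^2}+x^2g_L,\qquad x=x_T .
\end{equation}
Here $g_L$ is an iterated fibred cusp metric on the regular part of $L$. Up to bounded factors, the functions $x_{T'}$ with $T'\neq T$ are pulled back from $L$ if $T\subset\overline{T'}$, and equal $1$ otherwise. The construction allows strata of codimension one, along which \eqref{cusp} is cylindrical. If there are none, the volume is finite.

\begin{lemma}\label{smooth}
Let $X'$ be a modification of $X$ and $P$ an extension on $X'$. Then $X'$ has a Thom--Mather stratification, adapted to $P$, whose regular part is $M$ with its given smooth structure.
\end{lemma}
\begin{proof}
We may assume $\Sigma\neq\varnothing$. Identify $X'$ with the closure of the graph of a bounded continuous map $\Phi:M\to\R^a$. By Efroymson's approximation theorem \cite[\S\S8.8--8.9]{BCR}, there is a Nash map $\Psi$ with $|\Psi-\Phi|<\dist(\cdot,\Sigma)$. The difference $\Psi-\Phi$ extends continuously by zero to $X$. Hence $(y,v)\mapsto(y,v+(\Psi-\Phi)(y))$ carries $X'$ homeomorphically onto the closure of the graph of $\Psi$, in which $M$ is a Nash submanifold.

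Choose a Whitney stratification of this closure compatible with $M$ and $P$, and merge the strata contained in $M$. Whitney's conditions persist, since the open strata are dense in $M$ and the tangent spaces of $M$ vary continuously. Finally, a Whitney stratification admits Thom--Mather control data.
\end{proof}

\section{Intersection Space Complexes}

Fix a Whitney stratification of $X$ with top stratum $M$, and perversities with $\olp(e)+\olq(e)=e-2$. Let $F$ be a complex adapted to the stratification. At a point $y$ of a stratum $T$, with link $L$, there is an \emph{attaching map} $H(F)_y\to H(L;F)$. It belongs to the exact sequence
\begin{equation}\label{attach}
\cdots\to H^k(i_T^!F)_y\to H^k(F)_y\to H^k(L;F)\to H^{k+1}(i_T^!F)_y\to\cdots .
\end{equation}

\begin{defn}[\cite{AF}]
An \emph{intersection space complex} of perversity $\olp$ is an extension $F$, adapted to the stratification, such that along each singular stratum of codimension $e$ the stalk $H^k(F)_y$ vanishes for $k\leq\olq(e)$ and the attaching map is an isomorphism for $k>\olq(e)$.
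\end{defn}

Such complexes need not exist, and they need not be unique. Whenever an intersection space pair exists, its cohomology is the hypercohomology of one of them \cite{AF}. In the situation of \cite{BH} this hypercohomology is $\widetilde{H}^*(I^\olp X)$.

\begin{lemma}\label{isreduced}
The intersection space complexes listed in Theorem \ref{hodgehi} are reduced.
\end{lemma}
\begin{proof}
By \eqref{attach}, $i_T^!F$ lives in degrees $\leq\olq(e)+1$. By \eqref{costalk}, the stalks of $F^\vee$ therefore vanish in degrees $\leq\olp(e)$. This settles the case $\olp(e),\olq(e)\geq1$. In depth one, with $\olp(e),\olq(e)\geq0$, both stalks vanish in degrees $\leq0$. In degree $1$ each of them is either zero or isomorphic to $H^1(L;\Q)$, by Poincar\'e duality on $L$.
\end{proof}

\section{Intersection Complexes}\label{sec.ic}

Assign an integer \emph{cutoff} $s_T\geq0$ to each singular stratum $T$ of a stratified space. Deligne's construction gives an extension $P$ such that $i_T^*P$ lives in degrees $<s_T$ and $i_T^!P$ in degrees $>s_T$. Equivalently, the attaching map identifies each stalk with $H^{<s_T}(L;P)$. Between two extensions with the same cutoffs there is exactly one morphism extending the identity, and it is an isomorphism \cite[\S1.4]{BBD}. The dual $P^\vee$ has cutoffs $e_T-s_T$, where $e_T$ is the codimension of $T$.

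We shall use only cutoffs next to $e_T/2$, and we need a description that does not refer to a stratification. For an extension $P$, let $h(y)$ be the least integer $h\geq0$ such that $H^k(P)_y=0$ for all $k\geq h$. Define $h^\vee(y)$ in the same way from $P^\vee$.

\begin{defn}\label{def.near}
An extension $P$ on an open subset of an $n$-space $Y$ is \emph{near-middle} if, for each nonempty subset of $Y-Y^\circ$ of codimension $e$ on which $h$ and $h^\vee$ are constant, there is an $s\in\{\lfloor e/2\rfloor,\lceil e/2\rceil\}$ with
\[ h\leq s,\qquad h^\vee\leq e-s. \]
It is \emph{Witt} if on each such subset $h,h^\vee\leq\lfloor e/2\rfloor$.
\end{defn}

These conditions become weaker as $e$ increases. So it suffices to check them on the pieces of one finite partition. They are unaffected by taking a product with $\R$, and by removing a closed set of codimension at least two from $Y^\circ$.

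By \eqref{costalk}, a near-middle complex is the Deligne complex with cutoffs $s$, for any adapted stratification. In particular it has no cohomology in negative degrees, and by normality its stalks in degree $0$ have dimension at most one. It is Witt exactly when both choices of cutoff give the same complex. Then there are no strata of codimension one, $Y$ is a Witt space in the sense of \cite{Si}, and $P=IC_Y$. The unique isomorphism $P\to P^\vee$ extending the identity is symmetric; it is the Goresky--MacPherson duality.

Let $L$ be an $m$-space with a near-middle complex $P$. A \emph{splitting} $L=U_0\cup_SU_1$ is a decomposition into closed sets along a bicollared hypersurface $S$, such that on the bicollar both $L^\circ$ and $P$ are pulled back from $S$. Then $S$ is an $(m-1)$-space with a near-middle complex, which is Witt if $P$ is. Verdier duality gives
\begin{equation}\label{lef}
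H^k(U_i,S;P)\cong H^{m-k}(U_i;P^\vee)^*.
\end{equation}
We write $\rho:H^k(L)\to H^k(S)$ for restriction and $\partial:H^k(S)\to H^{k+1}(L)$ for the Mayer--Vietoris coboundary. In the Witt case these maps are adjoint up to sign for the intersection pairings. Moreover, the image of $H(U_i)$ in $H(S)$ is \emph{Lagrangian}, that is, equal to its own annihilator.

Splittings arise from triangulations adapted to $L^\circ$ and $P$. If $U$ is a derived regular neighborhood of a subcomplex $\Lambda$, then $U-\Lambda$ is the product of the frontier of $U$ with a half-open interval, compatibly with the open simplices. Hence $U$ is one half of a splitting, and $H(U)=H(\Lambda)$.

\section{Fillings With Prescribed Cohomology}

In this section $L$ is a connected $m$-space, $m\geq1$, with a near-middle complex $P$. We put $c=m+1$.

\begin{defn}
A \emph{filling} of $L$ is a compactification $W=(L\times(0,1])\cup Z$ together with a constructible complex on $W$, subject to the following conditions.
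\begin{itemize}
\item $W$ is a $c$-space with $W^\circ=L^\circ\times(0,1)$.
\item The complex is pulled back from $P$ on $L\times(0,1]$, and it is near-middle away from $L=L\times\{1\}$.
\end{itemize}
The filling is \emph{Witt} if the complex is Witt away from $L$. Its \emph{type} is the pair $(I,K)$ formed by the image and the kernel of $H(W)\to H(L)$.
\end{defn}

We call $Z$ the \emph{spine}. The coordinate $t\in(0,1]$ extends continuously by $0$ on $Z$, and $H(W)=H(Z)$. For a Witt filling, $K=\im(H(W,L)\to H(W))$ carries the intersection form, which is nondegenerate and graded symmetric of degree $c$.

\begin{prop}\label{fill}
Let $I\subset H(L)$ be a graded subspace, and let $K$ be a finite dimensional graded vector space concentrated in degrees $2,\ldots,c-2$.
\begin{enumerate}
\item[(i)] Suppose that $P$ is Witt, that $I$ is Lagrangian with $I^0=H^0(L)$, and that $K$ carries a nondegenerate graded symmetric form of degree $c$. Then $L$ has a Witt filling of type $(I,K)$ which realises this form.
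\item[(ii)] Suppose that $I^k=0$ for $k\leq1$ and $I^k=H^k(L)$ for $k\geq m-1$. Then $L$ has a filling of type $(I,K)$.
\end{enumerate}
\end{prop}

We first reduce to $K=0$ and then use induction on $m$.

\subsection{The Kernel}

Let $c\geq4$. Let $\Theta$ be a $c$-space with $\Theta^\circ\cong\R^c$, carrying a near-middle complex such that the complex and its dual both have $H^0(\Theta)=\Q$. Given a filling $W$, form the connected sum $W\#\Theta$ at a point $(y,\frac12)\in W^\circ$. Let its spine be the union of $Z$, of $\Theta-\Theta^\circ$, and of the arc $\{y\}\times(0,\frac12)$. The complement of this spine is
\[ L\times(0,1]-\{y\}\times(0,\tfrac12]. \]
It is homeomorphic to $L\times(0,1]$ by a map which is the identity outside $D\times(0,1)$, for a disc $D\subset L^\circ$ about $y$. So $W\#\Theta$ is a filling. By Mayer--Vietoris, $I$ is unchanged and $K$ is increased by $\bigoplus_{0<k<c}H^k(\Theta)$. In the Witt case this sum is orthogonal. It remains to find enough spaces $\Theta$.

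In case (i), $K$ is an orthogonal sum of hyperbolic planes and, if $4\mid c$, of rank one forms in degree $c/2$. The hyperbolic planes are realised by $S^k\times S^{c-k}$, $2\leq k\leq c-2$, with $\Theta^\circ$ the top cell. For rank one forms, take the Thom space of an oriented vector bundle of rank $c/2$ over $S^{c/2}$ with Euler number $a\neq0$. It is a rational homology manifold with form $\langle a\rangle$, and the complement of one compactified fibre is $\R^c$. Every even $a$ occurs, by pulling back the tangent bundle, and every square class in $\Q^\times$ contains an even integer.

In case (ii) we need a single class in any given degree $k$, $2\leq k\leq c-2$. For $c=4$ take $\CP^2$. For $c=b+5$ with $b\geq0$ take the join
\[ \Theta=S^b*\CP^2,\qquad \Theta^\circ=\Theta-S^b*\CP^1\cong\R^{b+1}\times\mathbb{C}^2. \]
Let $P^+$ be the Deligne complex with cutoff $3$ along the codimension five stratum $S^b$. Its dual is the constant sheaf. By Mayer--Vietoris, $H(\Theta;P^+)$ is $\Q$ in degrees $0$, $2$ and $c$, and zero otherwise. The class of degree $2$ restricts to a nonzero constant section of the sheaf $H^2(P^+)=\Q_{S^b}$.

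Let $C\subset S^b$ be empty if $k=2$, and a closed tubular neighborhood of a standard $S^{k-3}$ if $k\geq3$. Define $P_C$ by the triangle
\[ P_C\to P^+\to\Q_C[-2]\to . \]
This complex has cutoff $3$ on $S^b-C$ and cutoff $2$ on the interior of $C$. On $\partial C$ we have $h=h^\vee=1$, because the dual of $\Q_C$ has zero stalks there. Hence $P_C$ is near-middle. By the triangle, $H(\Theta;P_C)$ is $\Q$ in degrees $0$, $k$ and $c$, and zero otherwise.

From now on, $K=0$.

\subsection{Low Dimensions}

\emph{Case (i), $m\leq2$.} By normality $L$ is a circle or a closed oriented surface, and $P=\Q$. A circle is filled by a disc. For a surface, $I^1\cap H^1(L;\Z)$ is a primitive Lagrangian sublattice. The mapping class group acts transitively on such sublattices. So $L$ bounds a handlebody $W$ for which $H^1(W)$ has image $I^1$. A core graph serves as the spine.

\emph{Case (ii), $m\leq3$.} Here $I=H^{\geq2}(L)$. Take a fine adapted triangulation. We have $h\leq1$ everywhere, except possibly at finitely many vertices when $m=3$. At such a vertex $h=2$ and $h^\vee\leq1$, so its open star has compactly supported cohomology only in degree $3$. Remove these open stars, which are disjoint, and all open $3$-simplices. The remaining subcomplex $\Lambda'$ has the same cohomology as $L$ in degrees $\leq1$.

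On $\Lambda'$ the complex $P$ is a single sheaf with stalks of dimension at most one. So $H^2(\Lambda')$ is spanned by classes of open $2$-simplices, each simplex contributing at most one. Remove a set of open $2$-simplices whose classes form a basis. This does not affect degrees $\leq1$, and it leaves a subcomplex $\Lambda$ with $H(\Lambda)=H^{\leq1}(L)$.

Let $U$ be a derived regular neighborhood of $\Lambda$. Put $W=L\times[0,1]$. Pull $P$ back to $W-U\times\{0\}$ and extend by zero. Then $H(W)=H(L,U)=H^{\geq2}(L)$. At a point $(y,0)$ the pair $(h,h^\vee)$ equals
\[ (0,h^\vee(y)),\qquad (h(y),0),\qquad (0,0) \]
according as $y$ lies in the interior, the complement, or the frontier of $U$. On a simplex of codimension $e\geq0$ in $L$ we have $h(y),h^\vee(y)\leq\lceil(e+1)/2\rceil$. So the complex is near-middle along $L\times\{0\}$, and $W$ is the required filling.

\subsection{Splittings}

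From now on $m\geq3$ in case (i), $m\geq4$ in case (ii), and $r=\lfloor m/2\rfloor$.

\begin{lemma}\label{split}
There is a splitting $L=U_0\cup_SU_1$ with $S$ connected and
\begin{equation}\label{low}
H^k(U_i)=0\ \text{ for }k>r,\qquad H^k(U_i,S)=0\ \text{ for }k<m-r .
\end{equation}
If $m=2r$, it can be chosen so that $H(L)\to H(U_0)$ is surjective with kernel $I^r\oplus H^{>r}(L)$.
\end{lemma}
\begin{proof}
By \eqref{lef}, it suffices for \eqref{low} to prove the first vanishing statement for both $P$ and $P^\vee$. Take an adapted triangulation. In its barycentric subdivision, let $\Lambda_0$ be spanned by the barycenters of the simplices of even codimension, and $\Lambda_1$ by those of odd codimension. These are complementary full subcomplexes. So they have derived neighborhoods $V_0,V_1$ which form a splitting, along $S'$ say, and $L-(\Lambda_0\cup\Lambda_1)\cong S'\times\R$. Since $\dim\Lambda_i\leq r\leq m-2$, removing the $\Lambda_i$ does not disconnect $L^\circ$. Thus $S'$ is connected.

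Let $\tau$ be an open simplex of $\Lambda_i$, contained in an original open simplex of codimension $e$. Then $\dim\tau\leq(m-e)/2$. The stalks of $P$ and $P^\vee$ on $\tau$ lie in degree $0$ if $e=0$, and in degrees $\leq(e-1)/2$ if $e>0$. Therefore, for both complexes,
\begin{equation}\label{cells}
H^k_c(\tau)=0\ \text{ for }k>(m-1)/2,\quad\text{unless $e=0$ and $k=\dim\tau=m/2$.}
\end{equation}
For odd $m$ this proves the lemma, with $U_i=V_i$.

Let $m=2r$, so that $r\geq2$. The open $r$-simplices of $\Lambda_0$ lie in open $m$-simplices. Hence $V_0$ is obtained from a regular neighborhood $V_-$ of the $(r-1)$-skeleton of $\Lambda_0$ by attaching a collar and ordinary $r$-handles inside the manifold $L^\circ$. By \eqref{cells}, $H^{\geq r}(V_-)=H^{\geq r}(V_1)=0$ for $P$ and for $P^\vee$. So $H(L,V_0)$ lives in degrees $\geq r+1$, while $C=H(V_0,V_-)$ lives in degree $r$ and has one basis element for each handle. It follows that $H^k(L)=H^k(V_-)$ for $k\leq r-2$, and that in the complex
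\[ H^{r-1}(V_-)\overset{a}{\longrightarrow}C\overset{b}{\longrightarrow}H^{r+1}(L,V_0) \]
we have $\ker a=H^{r-1}(L)$ and $\ker b/\im a=H^r(L)$. Choose a decomposition
\[ C=\im a\oplus C_1\oplus C_2\oplus C_3,\qquad \ker b=\im a\oplus C_1\oplus C_2, \]
in which $C_1$ maps isomorphically onto $I^r$.

The frontier of $V_-$ is obtained from $S'$ by surgeries of codimension $r\geq2$ in its regular part. So its regular part is connected, and this remains true after attaching any of the handles. Since $2\leq r\leq m-2$, handle slides within $L^\circ$ realise every integral change of basis of $C$ (\cite[Theorem 7.6]{Mi}, \cite[Chapter 6]{RS}). We may thus assume that $C_1\oplus C_3$ is spanned by some of the basis elements. Let $U_0$ be the union of $V_-$ with the handles corresponding to the other basis elements, and let $U_1$ be the closure of its complement.

Then $U_1$ is $V_1$ with dual $r$-handles attached, so \eqref{low} holds. Also $H(U_0,V_-)=C/(C_1\oplus C_3)$. It follows that $H^k(U_0)=H^k(L)$ for $k<r$, and that $H^r(L)\to H^r(U_0)$ is the projection $C_1\oplus C_2\to C_2$.
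\end{proof}

\subsection{The Inductive Step}

Fix a splitting as in Lemma \ref{split}. Let $G$ be a filling of $S$ of type $(J,0)$ with spine $Z_G$; the subspace $J\subset H(S)$ will be chosen below. We identify $H(G)$ with $J$. Form
\[ N_i=U_i\cup_SG,\qquad W=\hN_0\cup_G\hN_1,\qquad Z=\widehat{Z}_G\cup_{Z_G}\widehat{Z}_G . \]
The two cones are glued along the copies of $G$ in their bases. The remaining parts of the bases form $U_0\cup_SU_1=L$.

We claim that $W-Z\cong L\times(0,1]$. Write $N_i-Z_G=U_i'\cup(S\times[-1,1))$, where $S\times[-1,0]$ is a collar in $U_i$, the set $U_i'$ is the closure of the rest of $U_i$, and $S\times[0,1)=G-Z_G$. Then $W-Z$ is the union of the two pieces $U_i'\times(0,1]$ and of $S\times\Delta$. Here $\Delta$ consists of two copies of $[-1,1)\times(0,1]$ glued along $[0,1)\times\{1\}$. This is a closed disc with one closed boundary arc removed. Its remaining boundary consists, in order, of $\{-1\}\times(0,1]$, two copies of $[-1,0]\times\{1\}$, and the second copy of $\{-1\}\times(0,1]$. So there is a PL homeomorphism $\Delta\cong[-1,1]\times(0,1]$ taking these arcs linearly to the left side, the two halves of the top, and the right side. This proves the claim.

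Near $Z$, and away from the two cone points, $W$ is locally a product of $G$ with an interval. There we use the complex pulled back from $G$. It glues to the pullback of $P$ on $W-Z$, since on the overlap both are pulled back from $S$. We extend over the cone points with cutoffs
\[ s_0=s_1=r+1\quad(m=2r+1),\qquad\qquad s_0=r,\quad s_1=r+1\quad(m=2r). \]
Thus $H(\hN_i)=H^{<s_i}(N_i)$. Since $L^\circ$ and $S^\circ$ are connected, so is each $N_i^\circ$, and $W$ is normal. Hence $W$ is a filling. If $P$ and $G$ are Witt, then $W$ is Witt provided that $m$ is odd, or that $H^r(N_0)=H^r(N_1)=0$.

\medskip
\emph{The case $m=2r+1$.}
By \eqref{low}, $H(U_i)$ embeds in $H(S)$ as a subspace $E_i$ which contains everything in degrees $<r$ and vanishes in degrees $>r$. The Mayer--Vietoris sequence of $N_i$ gives $H(\hN_i)=E_i\cap J$. That of $W$ then gives
\begin{equation}\label{odd}
\begin{aligned}
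H^k(W)&=E_0^k\cap E_1^k\cap J^k &&(k\leq r),\\
H^{k+1}(W)&=J^k/(E_0^k\cap J^k+E_1^k\cap J^k) &&(k\geq r).
\end{aligned}
\end{equation}
The same formulas with $J$ replaced by $H(S)$ compute $H(L)$, and the restriction $H(W)\to H(L)$ is induced by $J\subset H(S)$.

Put $A=E_0^r\cap E_1^r=\rho H^r(L)$, and choose complements
\[ E_i^r=A\oplus B_i,\qquad H^r(S)=A\oplus B_0\oplus B_1\oplus A'. \]
Then $\partial$ maps $A'$ isomorphically onto $H^{r+1}(L)$. Define
\[ J^k=\begin{cases}
\rho I^k, & k<r,\\
\rho I^r\oplus B_0\oplus(A'\cap\partial^{-1}I^{r+1}), & k=r,\\
\partial^{-1}I^{k+1}, & k>r.
\end{cases} \]
We have $E_0^r\cap J^r=\rho I^r\oplus B_0$ and $E_1^r\cap J^r=\rho I^r$. By \eqref{odd}, $W$ has type $(I,0)$.

It remains to see that $G$ exists. In case (ii) we have $r\geq2$, so $J$ satisfies the hypothesis of (ii) on $S$. In case (i) the $E_i^r$ are Lagrangian. Hence $B_0\oplus B_1$ is a complement of $A$ in $A^\perp$, and is nondegenerate. We may therefore take $A'$ isotropic and orthogonal to $B_0\oplus B_1$. Since $\rho$ and $\partial$ are adjoint and $I$ is Lagrangian, $J$ is then Lagrangian. Also $J^0=H^0(S)$. In both cases $G$ exists by induction.

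\medskip
\emph{The case $m=2r$.}
By Lemma \ref{split}, we have $H^k(U_0)=H^k(L)$ for $k<r$ and
\[ H(U_1,S)=H(L,U_0)=I^r\oplus H^{>r}(L). \]
By \eqref{low}, $\rho$ is injective in degrees $<r$, and $\partial:H^k(S)\to H^{k+1}(L)$ is surjective for $k\geq r$. We claim that $W$ has type $(I,0)$ whenever
\begin{equation}\label{even}
\rho^{-1}J^k=I^k\quad(k<r),\qquad \partial J^k=I^{k+1}\quad(k\geq r).
\end{equation}

First, $H^k(U_0)\to H^k(S)$ is surjective for $k\leq r-2$. So Mayer--Vietoris gives $H^k(N_0)=\rho^{-1}J^k$ for $k<r$. Thus $H(\hN_0)$ embeds in $H(U_0)$ with image $I^{<r}$.

Second, let $k>r$. The restriction $H^k(N_1)\to H^k(G)$ vanishes, because $H^k(U_1)=0$ and $H^k(G)$ embeds in $H^k(S)$. So $H^k(N_1,G)=H^k(U_1,S)$ maps onto $H^k(N_1)$, with kernel $\partial J^{k-1}$. Now $H^{k+1}(\hN_1,N_1)$ is $H^k(N_1)$ for $k>r$ and zero for $k\leq r$. The sequence of the triple $(\hN_1,N_1,G)$ therefore shows that $H(W,\hN_0)=H(\hN_1,G)$ embeds in $H(L,U_0)$, with image $I^r\oplus\partial J^{\geq r}=I^{\geq r}$. Comparing the exact sequences of $(W,\hN_0)$ and $(L,U_0)$ proves the claim.

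In case (ii), take $J^k=\rho I^k$ for $k<r$ and $J^k=\partial^{-1}I^{k+1}$ for $k\geq r$. Since $r\geq2$, this satisfies the hypothesis of (ii) on $S$, and we are done by induction.

In case (i), choose $J^k$ for $k<r$ so that
\begin{equation}\label{transv}
\rho^{-1}J^k=I^k,\qquad J^k+\rho H^k(L)=H^k(S),
\end{equation}
and put $J^{m-1-k}=(J^k)^\perp$. Then $J$ is Lagrangian and $J^0=H^0(S)$, so a Witt filling $G$ exists by induction. By adjointness, $\partial((J^k)^\perp)=(I^k)^\perp=I^{m-k}$. Thus \eqref{even} holds.

We must still show that $H^r(N_i)=0$. By \eqref{transv} in degree $r-1$ and Mayer--Vietoris,
\[ H^r(N_i)=\{u\in H^r(U_i)\mid u|_S\in J^r\}. \]
For such a class, $u|_S$ annihilates $J^{r-1}$. It also annihilates $\rho H^{r-1}(L)$, since the image of $H(U_i)$ is isotropic. So $u|_S=0$ by \eqref{transv}, and $u$ comes from $H^r(U_i,S)$.

The image of $H^r(U_1,S)$ in $H^r(L)$ is $I^r$. The image of $H^r(U_0,S)$ is the annihilator of $\ker(H^r(L)\to H^r(U_0))=I^r$, which is again $I^r$. As $I^r$ is isotropic, the intersection form on $H^r(U_i,S)$ vanishes for $i=0,1$. By \eqref{lef}, this means that $H^r(U_i,S)\to H^r(U_i)$ is zero. Hence $u=0$, and $W$ is Witt. This completes the proof of Proposition \ref{fill}. \qed

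\section{Proof of Theorem \ref{real}}

We construct the modification over one open simplex of $\Sigma$ at a time, in order of decreasing dimension. Since simplices are contractible, no assumption on the link bundles is needed.

\subsection{Extension Across a Cell}

Let $O\subset X$ be open, and let $\iota:\sigma\hookrightarrow O$ be a closed subset homeomorphic to $\R^d$, with complement $\jmath:O-\sigma\hookrightarrow O$. Put $c=n-d$. Let $F_0$ be a constructible complex on $O-\sigma$ such that $\iota^*R\jmath_*F_0$ has constant cohomology $H$. A \emph{prolongation} of $F_0$ is a constructible complex $F$ on $O$ with $\jmath^*F=F_0$ such that $\iota^*F$ has constant cohomology. Its \emph{type} $(I,K)$ consists of the image and the kernel of the attaching map $H(\iota^*F)\to H$.

The space $K=K(F)$ is also the image of $H(\iota^!F)\to H(\iota^*F)$. It is additive in $F$, and
\begin{equation}\label{Kdual}
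K^k(F^\vee)=K^{c-k}(F)^*.
\end{equation}
A symmetric duality on $F$ thus induces a nondegenerate graded symmetric form of degree $c$ on $K$.

\begin{lemma}\label{prolong}
Two prolongations with the same $I$ and isomorphic $K$ are isomorphic by an isomorphism extending the identity of $F_0$. Suppose in addition that they carry symmetric dualities which agree on $F_0$ and induce isometric forms on $K$. Then the isomorphism can be chosen to respect the dualities.
\end{lemma}
\begin{proof}
By the triangle $\jmath_!F_0\to F\to\iota_*\iota^*F\to$, a prolongation is determined up to isomorphism by its attaching morphism in
\[ \Hom(\iota_*\iota^*F,\jmath_!F_0[1])=\Hom(\iota^*F,\iota^*R\jmath_*F_0). \]
Complexes with constant cohomology on the contractible space $\sigma$ form a category equivalent to that of graded vector spaces. This proves the first assertion. It also shows that $F\cong F_I\oplus\iota_*K$, where $F_I$ has type $(I,0)$.

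Let $\varphi$ be a symmetric duality on $F$. Since $K(F_I)=K(F_I^\vee)=0$, the component $\iota_*K\to(\iota_*K)^\vee$ of $\varphi$ is an isomorphism. So $F$ is the orthogonal sum of $\iota_*K$ and a complement isomorphic to $F_I$. It remains to compare two symmetric dualities $\varphi,\varphi'$ on $F_I$ which agree on $F_0$.

Write $\varphi'=\varphi(1+\nu)$ with $\jmath^*\nu=0$. Then $\nu$ factors through $F_I\to\iota_*\iota^*F_I$, and also through $\iota_*\iota^!F_I\to F_I$. The composite $\iota^!F_I\to\iota^*F_I$ vanishes, so $\nu^2=0$. Symmetry gives $\nu^\vee\varphi=\varphi\nu$. Hence the automorphism $u=1+\nu/2$ satisfies $u^\vee\varphi u=\varphi'$.
\end{proof}

The lemma and its proof apply equally to a finite disjoint union of cells.

\subsection{Construction of the Modification}

We treat (i) and (ii) together. We prove the following statement by downward induction on $d$.

\begin{quote}
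$(*_d)$ There are a closed set $T\subset\Sigma$ of dimension at most $d$, a modification $\pi:X'\to X$ which is bijective over $T$, a near-middle complex $P$ on $X'-T$, and an isomorphism of extensions $R\pi_*P\cong F|_{X-T}$. In case (i), $P$ is Witt and the isomorphism respects the dualities.
\end{quote}

For $d=n-2$ take $T=\Sigma$ and $X'=X$. The statement $(*_{-1})$ is the theorem. Assume $(*_d)$ for some $d\geq0$, and put $c=n-d$ and $m=c-1\geq1$.

Triangulate $X'$ compatibly with $M$, $P$ and $F|_T$, so that $T$ is a full subcomplex. Let $T_1$ be the $(d-1)$-skeleton of $T$. The open stars of the open $d$-simplices $\sigma$ of $T$ are pairwise disjoint, and each meets $T$ only in $\sigma$. If $L$ is the link of $\sigma$, then the open star consists of the points
\[ (1-t)y+tl,\qquad y\in\sigma,\quad l\in L,\quad 0\leq t<1 . \]
Where $t>0$, both $M$ and $P$ are pulled back from $L$. So $L$ is an $m$-space with a near-middle complex, which is Witt in case (i). It is connected, because $X'$ is normal.

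Put $F_0=F|_{X-T}$. Since $\pi$ is proper and bijective over $\sigma$, the complex $\iota^*R\jmath_*F_0$ is constant with stalk $H(L)$. So $F|_{X-T_1}$ is a prolongation of $F_0$, and it has a type $(I,K)$ along each $\sigma$. Verdier duality takes the sequence \eqref{attach} for $F$ to the one for $F^\vee$. On the link terms it gives, up to sign, the Poincar\'e duality between $H^k(L;P)$ and $H^{m-k}(L;P^\vee)$. Hence
\begin{equation}\label{Idual}
I(F^\vee)=I(F)^\perp .
\end{equation}

In case (i), $I$ is Lagrangian by \eqref{Idual}. The complex $\iota^!F$ vanishes in degrees $\leq1$, since $i^!F$ does and local cohomology is left exact. So $I^0=H^0(L)$ and $K^{\leq1}=0$. By \eqref{Kdual}, also $K^{\geq c-1}=0$.

In case (ii), $I$ and $K$ vanish in degrees $\leq1$ for both $F$ and $F^\vee$. By \eqref{Kdual} and \eqref{Idual}, $K^{\geq c-1}=0$ and $I^k=H^k(L)$ for $k\geq m-1$.

In either case, Proposition \ref{fill} gives a filling $W=W_\sigma$ of type $(I,K)$. In case (i) it is Witt, and we may prescribe its intersection form.

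We now replace the open star of $\sigma$ by $\sigma\times(W-L)$. Choose an embedding $\psi:W\to\R^a$, with the same $a$ for all $\sigma$. On the part $t>0$ of each open star put
\[ \Phi\bigl((1-t)y+tl\bigr)=(1-t)\,\dist(y,\partial\sigma)\,\psi(l,t), \]
omitting the distance factor if $d=0$. Put $\Phi=0$ outside the open stars. Then $\Phi$ is bounded, semialgebraic and continuous on $X'-\bigcup\sigma$. Let $X''$ be the closure of its graph.

The projection $X''\to X'$ is bijective over the complement of the simplices $\sigma$, in particular over $T_1$. The preimage of the open star of $\sigma$ is homeomorphic to $\sigma\times(W-L)$. The space $X''$ is normal there because $W$ is. It is normal at the remaining points because they are one-point fibres of a proper map to the normal space $X'$. Thus the composite $\pi'':X''\to X$ is a modification.

The complex $P$ and the pullbacks of the complexes on the $W_\sigma$ glue to a near-middle complex $P''$ on $X''-T_1$, which is Witt in case (i). By proper base change, $R\pi''_*P''$ is a prolongation of $F_0$ whose attaching map along $\sigma$ is $H(W)\to H(L)$. So it has type $(I,K)$. In case (i) its form on $K$ is, up to signs depending only on degrees and orientations, the intersection form of $W$. We prescribe the latter so that the resulting form is that of $F$. Lemma \ref{prolong} now gives $(*_{d-1})$. \qed

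\section{The Hodge Theorem}

The next proposition is essentially the theorem of Hunsicker and Rochon \cite{HR}, which rests on Zucker's K\"unneth formula \cite{Zu}. We include a proof because we need the statement for sheaves, with cutoffs that depend on the stratum, and with strata of codimension one.

\begin{prop}\label{L2}
Let $Y$ be a compact Thom--Mather space with oriented dense stratum $M$, and let $P$ be the Deligne complex with cutoffs $s_T\in\{\lfloor e_T/2\rfloor,\lceil e_T/2\rceil\}$. Let $g$ be an iterated fibred cusp metric, let $0<\epsilon\leq1$, and put
\[ w=\prod_Tx_T^{\,\epsilon(2s_T-e_T)} . \]
Then $(g,w)$ represents $P$ on $Y$. If $P$ is Witt, then $(g,1)$ represents $P$ as well.
\end{prop}
\begin{proof}
In the chart \eqref{cusp}, smooth functions of the point of $B$ and of $x\in[0,1)$ have locally bounded gradient. They provide partitions of unity, so $\cL=\cL_{g,w}$ is fine, hence soft.

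We use induction on the depth. Let $T$ be a stratum of codimension $e$, with cutoff $s$ and link $L$. By induction the weighted $L^2$ cohomology of $L$ is $H(L)\otimes\R$, which is finite dimensional. So there is a bounded operator $Q$ of degree $-1$ on weighted $L^2$ forms on $L$ such that
\begin{equation}\label{htpy}
dQ+Qd=1-\Pi
\end{equation}
on the domain of $d$, where $\Pi$ is the harmonic projection.

Put $x=\exp(-\theta)$. On $B\times(\theta_0,\infty)\times L^\circ$, a form of degree $k$ along $L$ has squared norm comparable to
\[ \int_{B\times(\theta_0,\infty)}\|\alpha\|_L^2\,\exp(-\lambda_k\theta),\qquad \lambda_k=e-1-2k+\epsilon(2s-e). \]
Since $\lambda_{k-1}>\lambda_k$, the operator $Q$ is bounded when applied along $L$, with the usual sign. So is $\Pi$. The identity \eqref{htpy} then holds for the full differential: it holds for forms which are smooth in the variables of $B\times(\theta_0,\infty)$, and it follows in general by mollifying in those variables. Thus the $L^2$ complex of the chart retracts onto the forms with values in the harmonic forms of $L$. The same argument, with the Hodge decomposition of the Euclidean ball, removes the factor $B$.

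What remains in degree $k$ along $L$ is $H^k(L)$ tensored with the $L^2$ complex of a half-line with weight $\exp(-\lambda_k\theta)$. If $\lambda_k\neq0$, then $d/d\theta$ has a bounded right inverse, given by integration from $\theta_0$ for $\lambda_k>0$ and from $\infty$ for $\lambda_k<0$. Its kernel is $\R$ in the first case and $0$ in the second. Now $\lambda_k>0$ for $k<s$, and $\lambda_k<0$ for $k\geq s$. So pullback from $L$ identifies the stalk cohomology of $\cL$ along $T$ with $H^{<s}(L)\otimes\R$.

This calculation also applies at the points of the chart outside $T$. It shows that there $\cL$ is quasi-isomorphic to the pullback of the $L^2$ complex of $L$. Hence the attaching map along $T$ is the inclusion $H^{<s}(L)\subset H(L)$, and $\cL\cong P\otimes\R$.

In the Witt case, repeat the argument with $\epsilon=0$. Then $\lambda_k=0$ occurs only for $k=(e-1)/2$, where $H^k(L)=0$.
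\end{proof}

\subsection{Proof of Theorem \ref{hodgehi}}

Take $\pi:X'\to X$ and $P$ from Theorem \ref{real}(ii). Stratify $X'$ by Lemma \ref{smooth}, and choose $g$ and $w$ as in Proposition \ref{L2}. Replacing $P$ by $P^\vee$ replaces $s_T$ by $e_T-s_T$, and hence $w$ by $w^{-1}$.

Since $\pi$ is proper, the $L^2$ complex on $X$ is the direct image of the one on $X'$, and it is again soft. So $(g,w)$ represents $R\pi_*P\cong F$, and $(g,w^{-1})$ represents $R\pi_*(P^\vee)\cong F^\vee$. The cohomology groups are finite dimensional, so they are the spaces of harmonic forms.

On $X'$ the morphism \eqref{intpair} extends the identity between complexes with the same cutoffs. By the uniqueness recalled in Section \ref{sec.ic}, it is the Verdier duality isomorphism. Finally, $\delta_w\alpha=0$ is equivalent to $d(w*\alpha)=0$. So $\alpha\mapsto w*\alpha$ maps $\cH^k(M,g,w)$ isometrically onto $\cH^{n-k}(M,g,w^{-1})$. The assertion on intersection space complexes is Lemma \ref{isreduced}. \qed

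\subsection{Proof of Theorem \ref{hodge}}

If (a) holds, we argue as above with Theorem \ref{real}(i) and $w=1$. The volume is finite because $X'$ has no strata of codimension one. This gives (b), together with the assertions on the pairing and the signature.

Conversely, assume (b), and write $\cL=\cL_{g,1}$. Let $U\subset X$ be open and semialgebraic. By softness, the cohomology $H^k(U)$ of the complex of Fr\'echet spaces $\cL(U)$ is $H^k(U;F)\otimes\R$, which is finite dimensional. Hence $d$ has closed range and is open onto its range.

We first show that \eqref{intpair} is an isomorphism. It suffices to show that integration identifies the cohomology $H_c^{n-k}(U)$ of the compactly supported sections with $H^k(U)^*$. The continuous functionals on the $k$-forms which are locally $L^2$ on $U$ are given by the $L^2$ forms of degree $n-k$ which vanish outside a compact subset of $U$.

A functional on $H^k(U)$ is a continuous functional on closed forms. By the Hahn--Banach theorem it is given by such a form $\beta$. As $\beta$ annihilates the exact forms, $d\beta=0$. This proves surjectivity. Suppose next that a closed, compactly supported $\beta$ annihilates all closed forms. Then $d\alpha\mapsto\int\alpha\wedge\beta$ is well defined and continuous on the range of $d$. So it is given by a compactly supported $L^2$ form $\gamma$, and $d\gamma=\pm\beta$. This proves injectivity.

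Thus $F\otimes\R$ is self-dual. The symmetric morphisms $F\otimes\R\to F^\vee\otimes\R$ extending the identity form a finite dimensional affine space defined over $\Q$. The isomorphisms form a Zariski open subset, cut out by finitely many determinants on stalks. It is nonempty, so it has a rational point. Hence $F$ is self-dual.

Since the volume is finite, bounded functions are square integrable, and so $H^0(U)=H^0(U\cap M;\R)$. Suppose that $\alpha\in\cL^1(U)$ equals $df$ on $U\cap M$. The truncations $f_N=\max(-N,\min(f,N))$ lie in $\cL^0(U)$, and $df_N\to\alpha$ by dominated convergence. As the range of $d$ is closed, $\alpha$ is exact in $\cL(U)$. So $H^1(U)\to H^1(U\cap M;\R)$ is injective. Since $\cL$ vanishes in negative degrees, $i^!F$ has no cohomology in degrees $\leq1$. \qed

\subsection{Examples}\label{ssec.counter}

Let $X$ be the suspension of the torus $T^5$. At both cone points take the Lagrangian subspace
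\[ I=H^0(T^5)\oplus H^1(T^5)\oplus H^3(T^5), \]
and let $F_I$ be the extension of type $(I,0)$. By \eqref{Idual} and Lemma \ref{prolong}, there is an isomorphism $\varphi:F_I\to F_I^\vee$ extending the identity. Its symmetrisation has the form $\varphi(1+\nu)$ with $\nu^2=0$, as in the proof of that lemma. So $F_I$ is self-dual.

By Mayer--Vietoris, $H(X;F_I)=I\oplus(H(T^5)/I)[-1]$. Theorem \ref{hodge} therefore gives a complete metric of finite volume on $T^5\times\R$ whose spaces of $L^2$ harmonic forms have dimensions
\[ 1,\ 5,\ 0,\ 20,\ 0,\ 5,\ 1. \]
For cusp ends the dimensions are $1,5,10,0,10,5,1$. The subspace $I$ is not a truncation, so $F_I$ is not an intersection complex of $X$ for any perversity. Nor is $I$ closed under cup products. Hence the space $X'$ in Theorem \ref{real}(i) cannot be a manifold here.

\medskip
The second example shows that the hypothesis of Theorem \ref{hodgehi} cannot simply be dropped. Let $X=S^1\times S^2$ and $\Sigma=S^1\times\{\mathrm{pt}\}$. Let $y,\theta\in\R/\Z$ be coordinates on $\Sigma$ and on the link. For $a\in\Q$, the class of $d\theta+a\,dy$ defines a morphism $\Q_\Sigma[-1]\to i^*Rj_*\Q$. The extension $F_a$ with this attaching morphism is an intersection space complex with $\olp(2)=0$.

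\begin{prop}
If $a\notin\Z$, then no pair $(g,w)$ represents $F_a$.
\end{prop}
\begin{proof}
Suppose that $(g,w)$ does, and let $\Sigma\times D$ be an open tubular neighborhood of $\Sigma$. Then there is a closed form $\alpha\in\cL^1(\Sigma\times D)$ in the class of $d\theta+a\,dy$.

Let $U$ be the product of an open arc in $\Sigma$ with $D$. On $U\cap M$ the form $\alpha$ has integral periods. So $\alpha=du/(2\pi\sqrt{-1}\,u)$ for a complex function $u$ of modulus one, unique up to a constant factor. The form $du$ is a section of $\cL^1\otimes\mathbb{C}$ over $U$, and $H^1(U;F_a)\to H^1(U\cap M)$ is injective. Hence $u-z$ is a section of $\cL^0\otimes\mathbb{C}$ for some constant $z$.

Nonzero constants are not square integrable near any point of $\Sigma$, because $H^0(F_a)$ vanishes there. So $z$ is unique, and $|z|=1$ since $\bigl||z|-1\bigr|\leq|u-z|$. Normalise $u$ so that $z=1$. By uniqueness, the normalised functions for different arcs agree on overlaps. Therefore $\alpha$ has integral periods on $(\Sigma\times D)\cap M$, and $a\in\Z$.
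\end{proof}

\section{Proof of Corollary \ref{appl}}

In each case we apply Theorem \ref{hodge}.

(1) The sheaf $F$ of \cite{Ba-mem,ABLMP} is obtained by middle truncation, keeping in addition a Lagrangian subsystem of the middle cohomology of the link along each stratum of odd codimension. It is isomorphic to $F^\vee$ as an extension. Along a stratum $T$ of codimension $e\geq2$, the complex $i_T^*F$ lives in degrees $<e/2$ and $i_T^!F$ in degrees $>e/2$. So $i^!F$ vanishes in degrees $\leq1$. These bounds also show that a morphism $F\to F^\vee$ is determined by its restriction to $M$. Hence the duality is symmetric.

(2) If $F[n/2]$ is perverse, then $i_T^!F$ vanishes in degrees below the complex codimension of $T$. For the singular strata of a normal variety this codimension is at least two.

Now let $X$ be the special fibre of a flat projective family over a smooth curve, with smooth general fibre $X_t$. The nearby cycle complex $F$ is an extension, and $F[n/2]$ is perverse \cite[Chapter X]{KS}. Moreover $F$ is the direct image of $\Q_{X_t}$ under a specialisation map $X_t\to X$ \cite[Part II, 6.13]{GM3}. So $H(X;F)=H(X_t)$, and Poincar\'e duality on $X_t$ gives a symmetric self-duality of $F$.

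(3) Put $m=n-1$. At each singular point, with link $L$, let $I_0=\bigoplus_{m/2<k<m}H^k(L)$. Consider the extensions $F_0$, $F_1$, $F_2$ with $K=0$ and with images
\[ I_0,\qquad H^0(L)\oplus I_0,\qquad I_0\oplus H^m(L), \]
respectively. By the Witt condition, $F_2$ is the middle perversity intersection space complex, and $H^0(L)\oplus I_0$ is Lagrangian. As in Section \ref{ssec.counter}, $F_1$ satisfies Theorem \ref{hodge}(a). There are morphisms $F_0\to F_1$ and $F_0\to F_2$ whose cones are skyscraper sheaves in degrees $0$ and $m$. Hence
\[ H^k(X;F_1)\cong H^k(X;F_0)\cong H^k(X;F_2)=HI^k(X),\qquad 2\leq k\leq n-2. \]
This completes the proof. \qed

\end{document}
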